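\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Q}[Thm]{Question}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sL}{\mathscr L}
\newcommand{\sO}{\mathscr O}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Frac}{\operatorname{Frac}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

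\begin{document}

\title[The values of the Frobenius complexity]
{\bf The possible values of the Frobenius complexity of a local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the supremum of the Frobenius complexity in each dimension, as well as the set of all its values. Every local ring of prime characteristic and dimension $d\le 4$, normal or not, has Frobenius complexity at most $\max\{d-2,0\}$, and this bound is attained for $1\le d\le 4$. In dimension five there is no bound, since every rational number $\alpha\ge 1$ occurs. In dimension eleven, every element of $[0,\infty]$ is the Frobenius complexity of a complete normal Cohen-Macaulay domain. In particular, a ring of finite Frobenius complexity can have a complexity sequence with transcendental generating function.
\end{abstract}

\maketitle

\section{Introduction}

Local rings in this paper are commutative, Noetherian and of prime characteristic $p$, and $q$ always stands for $p^e$. Given a local ring $(R,\fm,k)$, let $E$ be the injective hull of $k$, and let $\sF^e(E)$ be the module of additive maps $\phi\colon E\to E$ satisfying $\phi(rx)=r^q\phi(x)$ for $r\in R$, $x\in E$. Composition makes $\sF(E)=\oplus_{e\ge0}\sF^e(E)$ a graded ring, which is unchanged when $R$ is completed.

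Lyubeznik and Smith asked in \cite{LS} if this ring is finitely generated over $\sF^0(E)$, and Katzman found a counterexample in \cite{K2}. To measure the failure of finite generation, Enescu and Yao introduced the Frobenius complexity $\cx_F(R)$. They proved that $\cx_F(R)\le 0$ for complete normal rings of dimension at most two, that it is finite when the anticanonical cover is finitely generated, and that it equals $1+\log_p\frac{p+1}{2}$ for a four-dimensional determinantal ring \cite[Theorems 4.10, 4.7 and 5.6]{EY1}. Further computations appear in \cite{EY2, Pa}. For normal rings with a canonical ideal $\omega$, Dao and Monta\~no showed that $\cx_F(R)\le 1$ in dimension three, and that $\cx_F(R)$ is at most the analytic spread of $\omega^{(-1)}$, hence at most $4$, in dimension four \cite[Corollary 3.16]{DM}. Finiteness is also known for standard graded rings over $F$-finite fields \cite{EP}, and for normal local domains essentially of finite type over a field \cite{Mo}. \`Alvarez Montaner observed that the known complexity sequences have rational generating functions, so that $p^{\cx_F(R)}$ is algebraic. He asked whether a graded ring of finite complexity can have a nonrational generating function \cite[Section 5]{AM}.

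Our aim is to find how large $\cx_F(R)$ can be in a given dimension, and which numbers it can equal. In Theorem~\ref{thm:bound} we prove, with no hypothesis on $R$ other than $d=\dim R\le 4$, that
\[
\cx_F(R)\le \max\{d-2,\,0\}.
\]
This removes normality in dimensions at most three, and in dimension four it both removes normality and lowers the bound. Equality occurs for each $1\le d\le 4$, see Proposition~\ref{prop:sharp}. The range $d\le 4$ is also optimal, because every rational number $\alpha\ge1$ occurs in each dimension $d\ge5$, see Theorem~\ref{thm:five}. Then, in Theorem~\ref{thm:all}, we show that for each $p$ and each $d\ge 11$, \emph{every} $\alpha\in[0,\infty]$ is the Frobenius complexity of a complete normal Cohen-Macaulay domain of dimension $d$. This answers the question of \`Alvarez Montaner with a ring of Frobenius operators, see Corollary~\ref{cor:series}.

Our examples are families of cones over a curve. The use of nontorsion points of a Jacobian to produce irregular growth is familiar from \cite{CS}. The module in Proposition~\ref{prop:liouville} is modeled on the examples of Katzman \cite{K1} and of Singh and Swanson \cite{SS}, whose graded pieces degenerate along varying loci.

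We now fix notation. For a finitely generated module $M$ over a local ring, or a finitely generated graded module over a graded ring with local degree zero part, $\mu(M)$ is the minimal number of generators. We write $\ell$ for length and $\beta_2$ for the second Betti number. A superscript $[q]$ on a matrix, or on a complex of finite free modules, means that all entries are raised to the $q$th power.

\begin{Def}[{\cite[Corollary 2.10 and Definition 2.13]{EY1}}]
For a complete local ring $R$ and $e\ge1$, put
\[
c_e(R)=\mu\Big(\sF^e(E)\Big/\sum_{0<i<e}\sF^i(E)\,\sF^{e-i}(E)\Big),
\qquad
\cx_F(R)=\limsup_{e\to\infty}\frac{\log_p c_e(R)}{e}.
\]
Thus $\cx_F(R)\in\{-\infty\}\cup[0,\infty]$. For an arbitrary local ring, these invariants are those of its completion.
\end{Def}

\section{Rings of dimension at most four}

In this section $(R,\fm,k)$ is a complete local ring of dimension $d$. We fix a subring $A=k[[x_1,\dots,x_d]]$ over which $R$ is finite, and put $K=\Frac A$. We will compare $\sF^e(E)$ with the kernel of a matrix over $A$ whose size does not depend on $e$.

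\begin{Def}
A \emph{Frobenius sum} over a field $L$ of characteristic $p$ is a function of the form $q\mapsto\sum_{i=1}^n a_i^qb_i$, with fixed $a_i,b_i\in L$.
\end{Def}

Frobenius sums form a ring that contains the constant functions.

\begin{Prop}\label{prop:matrix}
There are square matrices $\Phi_q$ over $A$, of size independent of $q$, with the following properties.
\begin{enumerate}
\item $\mu_R(\sF^e(E))\le\mu_A(\ker\Phi_q)$.
\item There is $0\ne f\in A$ such that, for $q\gg0$, we have $\Phi_q\Psi_q\Phi_q=f^{3q}\Phi_q$ for some matrix $\Psi_q$ over $A$.
\item There is a finite extension $L$ of $K$ such that each entry of $\Phi_q$ agrees, for $q\gg0$, with a Frobenius sum over $L$.
\end{enumerate}
\end{Prop}

\begin{proof}
Write $R=A[r_1,\dots,r_n]$ with $r_i\in\fm$. A power of $r_i$ lies in $\fm_AR$, so $r_i$ is a root of a monic polynomial $h_i\in A[T]$ congruent to a power of $T$ modulo $\fm_A$. Then
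\[
Q=A[T_1,\dots,T_n]/(h_1(T_1),\dots,h_n(T_n))
\]
is a complete Gorenstein local ring that is finite free over $A$ and maps onto $R$. In this proof tensor products are over $Q$, a star denotes $\Hom_Q(-,Q)$, and $(-)^\vee$ denotes the Matlis dual.

(1) Let $G$ and $P$ be bounded above cochain complexes of finite free $Q$-modules that are quasi-isomorphic to $R$ and to $\mathbf R\!\Hom_Q(R,Q)$, respectively. Then $P^*\simeq R$. Let $\check C$ be the \v Cech complex of $Q$ on $x_1,\dots,x_d$. Since $\check C\simeq Q^\vee[-d]$, we have
\begin{equation}\label{eq:duality}
\check C\otimes F\simeq (F^*)^\vee[-d]
\end{equation}
for every bounded above complex $F$ of finite free modules. In particular, $\check C\otimes P$ is a flat resolution of $E[-d]$.

Let $R^{(e)}$ be $R$, regarded as a $Q$-algebra through the $e$th Frobenius map. By adjunction, $\sF^e(E)\cong(R^{(e)}\otimes E)^\vee$. Frobenius base change preserves $\check C$, so
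\[
R^{(e)}\otimes E\cong H^d(R\otimes\check C\otimes P^{[q]})\cong H^d(\check C\otimes G\otimes P^{[q]}).
\]
Now \eqref{eq:duality} gives $\sF^e(E)\cong H^0(G^*\otimes (P^*)^{[q]})$. Only finitely many terms of $G^*$ and $P^*$ enter here. After discarding the others, we have bounded complexes $(X,\delta)$ and $(Y,\partial)$ of finite free $Q$-modules such that
\[
\sF^e(E)\cong H^0(X\otimes Y^{[q]})\quad\text{for all }e.
\]
Let $\Phi_q$ be the differential of $X\otimes Y^{[q]}$, viewed as an endomorphism of the sum of all its terms. This sum is a finite free $A$-module independent of $q$. Since $\sF^e(E)$ is a quotient of $\ker\Phi_q$, statement (1) holds.

(2) The ring $Q_K=Q\otimes_AK$ is Artinian. Over each of its local factors, $Y$ is the direct sum of a split exact complex and a complex whose matrices have nilpotent entries. For a suitable $q_0$, the latter entries have zero $q_0$th powers. So there is a $Q_K$-linear map $s_0$ of degree $-1$ with $\partial^{[q_0]}s_0\partial^{[q_0]}=\partial^{[q_0]}$ and $s_0^2=0$. There is also a $K$-linear map $\sigma$ on $X\otimes_AK$ with $\delta\sigma\delta=\delta$. Let $f\in A$ be a common denominator for $s_0$ and $\sigma$.

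Fix $q\ge q_0$. Let $D$ and $s$ be the operators induced on $(X\otimes Y^{[q]})\otimes_AK$ by $\partial^{[q]}$ and $s_0^{[q/q_0]}$, with the usual signs. The basis of $Y$ identifies this space with a sum of copies of $X\otimes_AK$, and we let $\delta$ and $\sigma$ act on each copy. Then $\Phi_q=\delta+D$, $DsD=D$, $s^2=0$, and $\delta$ anticommutes with $D$ and $s$. Therefore $\tau=1-Ds-sD$ is an idempotent that commutes with $\delta$ and satisfies $\tau D=D\tau=0$. We obtain
\[
\Phi_q\,s\,\Phi_q=D+\delta(1-\tau),\qquad
\Phi_q\,\tau\sigma\tau\,\Phi_q=\tau\delta\sigma\delta\tau=\delta\tau .
\]
These add up to $\Phi_q$, so we may take $\Psi_q=f^{3q}(s+\tau\sigma\tau)$, which has entries in $A$.

(3) The matrix of $\delta$ is constant. The matrix of $D$ consists of blocks $\pm M^q$, where $M$ is the matrix of multiplication on $Q$ by an entry of $\partial$. Over a finite extension of $K$ containing the eigenvalues $\lambda$ of $M$, let $\Pi_\lambda$ be the projections onto the generalized eigenspaces. Then $M^q=\sum_\lambda\lambda^q\Pi_\lambda$ as soon as $q$ is at least the size of $M$.
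\end{proof}

For a matrix $\Phi$ over $A$ of rank $r\ge1$, let $J(\Phi)$ be the ideal generated by its $r\times r$ minors divided by their greatest common divisor.

\begin{Lma}\label{lma:kernel}
Let $d\in\{3,4\}$, and let $\Phi$ be a nonzero matrix over $A$ with $b$ columns. If $g_1,\dots,g_{d-2},y_1,y_2$ is a system of parameters of $A$ with all $g_i\in J(\Phi)$, then
\[
\mu(\ker\Phi)\le 9b\cdot\ell\big(A/(g_1,\dots,g_{d-2},y_1,y_2)\big).
\]
\end{Lma}

\begin{proof}
Put $Z=\ker\Phi$. Take the exterior product of a basis of the row space of $\Phi$ over $K$, and scale it to an element $w\in\bigwedge^r(A^b)^*$ whose coordinates $w_I$ have no common factor. Each row of $\bigwedge^r\Phi$ is an $A$-multiple of $w$, so $J(\Phi)$ is contained in the ideal generated by the $w_I$.

Contraction with $w$ is a map $W\colon A^b\to\bigwedge^{r-1}(A^b)^*$ of rank $r$ with kernel $Z$. Its submatrix with columns $i\in I$ and rows $I\setminus\{i\}$, $i\in I$, is diagonal with entries $\pm w_I$. As $W$ has rank $r$, it follows that $WSW=w_IW$ for a matrix $S$ with entries $0,\pm1$. By taking linear combinations we find matrices $S_i$ over $A$ with $WS_iW=g_iW$. In other words, $WS_it=g_it$ for every $t$ in the column space of $W$ over $K$.

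Put $\fg_n=(g_1^n,\dots,g_{d-2}^n)$ and $Z'=\{z\in A^b: Wz\equiv0 \bmod \fg_3\}$. We claim that
\begin{equation}\label{eq:claim}
Z\cap\fg_2A^b\subseteq\fg_1Z\qquad\text{and}\qquad Z'\subseteq Z+\fg_2A^b.
\end{equation}
Suppose $d=3$. If $g_1^2u\in Z$ then $u\in Z$, and if $Wz=g_1^3u$ then $z-g_1^2S_1u\in Z$. This proves the claim for $d=3$.

Suppose $d=4$, and let $z=g_1^2u+g_2^2v\in Z$. Since $g_1,g_2$ is a regular sequence, $Wu=g_2^2t$ and $Wv=-g_1^2t$ for some vector $t$ over $A$. Then
\[
z=g_1^2(u-g_2S_2t)+g_2^2(v+g_1S_1t)+g_1g_2(g_1S_2t-g_2S_1t),
\]
and the three vectors in parentheses lie in $Z$. Next, let $Wz=g_1^3u+g_2^3v$. The operator $g_1-WS_1$ kills $Wz$, so $g_1u-WS_1u=g_2^3t$ for some vector $t$ over $A$. With $v'=v+g_1^2t$ we get $W(z-g_1^2S_1u)=g_2^3v'$. Hence $z-g_1^2S_1u-g_2^2S_2v'\in Z$, and \eqref{eq:claim} is proved.

By \eqref{eq:claim}, the module $Z$ has the same minimal number of generators as
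\[
Z/(Z\cap\fg_2A^b)\cong(Z'+\fg_2A^b)/\fg_2A^b,
\]
which is a quotient of $Z'/\fg_3A^b=\ker(W\otimes A/\fg_3)$. The ring $A/\fg_3$ is free over $k[[y_1,y_2]]$, of rank $3^{d-2}\ell(A/(\fg_1,y_1,y_2))$. Over a two-dimensional regular local ring, the kernel of a map of finite free modules is free, of rank at most that of the source. The bound follows.
\end{proof}

The next lemma will provide the element $g_2$.

\begin{Lma}\label{lma:sums}
Let $\varphi$ be a Frobenius sum over a field $L$, and let $v$ be a normalized discrete valuation of $L$, with uniformizer $\varpi$ and residue field $L_1$. As $q$ runs over the large powers of $p$ with $\varphi(q)\ne0$, we have $|v(\varphi(q))|=O(q)$. Moreover, the residue of $\varphi(q)/\varpi^{v(\varphi(q))}$ is the value at $q$ of one of finitely many fixed Frobenius sums over $L_1$.
\end{Lma}

\begin{proof}
We may complete, so that $L=L_1((\varpi))$. Write $\varphi(q)=\sum_i a_i^qb_i$. After multiplying all $a_i$ and $b_i$ by a fixed power of $\varpi$, we may assume that $a_i=\sum_{j\ge0}a_{ij}\varpi^j$ and $b_i=\sum_{l\ge0}b_{il}\varpi^l$. Then
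\[
\varphi(q)=\sum_{j,l\ge0}\varphi_{jl}(q)\,\varpi^{qj+l},\qquad\text{where}\quad
\varphi_{jl}(q)=\sum_ia_{ij}^qb_{il}.
\]
Choose $N$ such that every vector $(a_{ij})_i$ is an $L_1$-linear combination of those with $j\le N$, and every vector $(b_{il})_i$ is a combination of those with $l\le N$. The first property also holds for the vectors $(a_{ij}^q)_i$. So, if $\varphi(q)\ne0$, the lexicographically least pair $(j,l)$ with $\varphi_{jl}(q)\ne0$ satisfies $j,l\le N$. For $q>N$, this pair gives the unique nonzero term of least exponent.
\end{proof}

\begin{Thm}\label{thm:bound}
Let $R$ be any local ring of characteristic $p$ and dimension $d\le4$. Then
\[
c_e(R)\le\mu_{\widehat R}(\sF^e(E))=O\big(q^{\max\{d-2,0\}}\big).
\]
In particular, $\cx_F(R)\le\max\{d-2,0\}$.
\end{Thm}

\begin{proof}
We may assume that $R$ is complete, and it suffices to bound $\mu(\ker\Phi_q)$ for the matrices in Proposition~\ref{prop:matrix}. If $d\le2$, these kernels are free of bounded rank.

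Let $d\ge3$. Extending scalars to $\overline k[[x_1,\dots,x_d]]$ preserves $\mu(\ker\Phi_q)$ and properties (2) and (3), so we may assume that $k$ is infinite. We may also assume that $f\in\fm_A$ and, by Weierstrass preparation, that $A/(f)$ is finite free over $A'=k[[x_1,\dots,x_{d-1}]]$. We only need to consider large $q$ with $\Phi_q\ne0$.

Let $r$ be the rank of $\Phi_q$, which is bounded, and let $\gamma$ be the greatest common divisor of its $r\times r$ minors. The matrix $f^{-3q}\Phi_q\Psi_q$ is idempotent of rank $r$, so $f^{3qr}$ is the trace of $\bigwedge^r(\Phi_q\Psi_q)$. Therefore $g_1=f^{3qr}$ lies in the ideal of $r\times r$ minors of $\Phi_q$, and hence in $J(\Phi_q)$. If $d=3$, then $\ell(A/(g_1,x_1,x_2))=O(q)$, and Lemma~\ref{lma:kernel} finishes the proof.

Let $d=4$. For $g\in A$, let $\nu(g)$ be the order of the determinant of multiplication by $g$ on the free $A'$-module $A/(f)$. Consider the finitely many pairs $(\pi,v)$, where $\pi$ is a prime factor of $f$ and $v$ is an extension to $\Frac(A/\pi)$ of the order valuation of $A'$. Each $v$ is nonnegative on $A/\pi$. The determinant is a product of norms from the fields $\Frac(A/\pi)$, so
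\begin{equation}\label{eq:norm}
\nu(g)=\sum_{(\pi,v)}n_{\pi,v}\,v(g\bmod\pi)
\end{equation}
for positive constants $n_{\pi,v}$.

Fix a pair $(\pi,v)$. Put $n=\ord_\pi\gamma$, and choose an $r\times r$ minor $\Delta$ with $\ord_\pi\Delta=n$. We claim that $v(\Delta/\gamma\bmod\pi)=O(q)$. Since $\Delta/\gamma$ divides $\Delta/\pi^n$ in $A$, it is enough to prove this for $\Delta/\pi^n$.

By Proposition~\ref{prop:matrix}(3), $\Delta$ is the value at $q$ of one of finitely many Frobenius sums over $L$. Extend $\ord_\pi$ to $L$, with uniformizer $\varpi$ and residue field $L_1$. Then $L_1$ is finite over $\Frac(A/\pi)$, and we extend $v$ to $L_1$. Write $\pi=\eta\varpi^a$ with $\eta$ a unit, so that
\[
\Delta/\pi^n=\eta^{-n}\cdot\Delta/\varpi^{an}.
\]
By Lemma~\ref{lma:sums}, $n=O(q)$, and the residue of $\Delta/\varpi^{an}$ is a nonzero value of one of finitely many Frobenius sums over $L_1$. A second application of the lemma, now to $v$, shows that this residue has value $O(q)$. The same is true of the residue of $\eta^{-n}$, and the claim follows.

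Take a general $k$-linear combination of the elements $\Delta/\gamma$ obtained from the various pairs, and multiply it by $x_1$. This gives $g_2\in J(\Phi_q)\cap\fm_A$ with $v(g_2\bmod\pi)=O(q)$ for all pairs at once. By \eqref{eq:norm}, $\nu(g_2)=O(q)$. For general linear forms $y_1,y_2\in A'$, the determinant of $g_2$ still has order $\nu(g_2)$ in the discrete valuation ring $A'/(y_1,y_2)$. Hence $\ell(A/(f,g_2,y_1,y_2))=\nu(g_2)$, and
\[
\ell(A/(g_1,g_2,y_1,y_2))\le 3qr\,\nu(g_2)=O(q^2).
\]
We conclude by Lemma~\ref{lma:kernel}.
\end{proof}

\section{Cones and formal groups}

From now on $k$ is an algebraically closed field of characteristic $p$. In this section $B$ is a complete normal Gorenstein local domain with coefficient field $k$. We use the following description of $\sF(E)$.

\begin{Thm}[{Katzman, Schwede, Singh, Zhang \cite[Theorem 3.3]{KSSZ}}]\label{thm:KSSZ}
If $R$ is a complete normal local ring with canonical ideal $\omega$, then $\sF(E)\cong\oplus_{e\ge0}\,\omega^{(1-p^e)}$ as graded rings. Here the product of $a$ in degree $i$ with $b$ is $ab^{p^i}$.
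\end{Thm}

Let $Y$ be a smooth connected projective variety over $k$ of positive dimension, and let $\sH$ be an ample line bundle on $Y_B=Y\times_k\Spec B$. The ring $S=\oplus_{m\ge0}H^0(Y_B,\sH^m)$ is a normal domain of finite type over $S_0=B$. We call its completion $R$ at $\fm_B+S_+$ the \emph{completed cone} of $\sH$. By excellence, $R$ is a normal domain, and its dimension is $\dim B+\dim Y+1$. Put
\[
M_e=\bigoplus_{m\in\mathbb Z}H^0(Y_B,\omega_Y^{1-q}\otimes\sH^m).
\]

\begin{Lma}\label{lma:cone}
Suppose that, for all $e\ge1$, the module $M_e$ vanishes in degrees less than $m_e$, where $m_e<m_i+p^im_{e-i}$ for $0<i<e$. Then
\[
\mu_B\big((M_e)_{m_e}\big)\le c_e(R)\le\mu_S(M_e).
\]
\end{Lma}

\begin{proof}
The open set $\Spec S\setminus V(S_+)$ is a $\mathbb G_m$-torsor over $Y_B$, and its complement has codimension at least two. It is smooth over the Gorenstein ring $B$, so the canonical module of $S$ restricts on it to the sheaf of top relative differential forms. This sheaf is the pullback of $\omega_Y$. Taking sections gives $\omega_S^{(1-q)}\cong M_e$, compatibly with products. Thus $\sF^e(E)\cong M_e\otimes_SR$ by Theorem~\ref{thm:KSSZ}, which gives the upper bound.

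The module $\sF^i(E)\sF^{e-i}(E)$ is generated by the elements $ab^{p^i}$ with $a\in M_i$ and $b\in M_{e-i}$ homogeneous. They have degree greater than $m_e$, so they are killed by the surjection $M_e\otimes_SR\to(M_e)_{m_e}\otimes_Bk$. This gives the lower bound.
\end{proof}

As a first application, we show that Theorem~\ref{thm:bound} is sharp.

\begin{Prop}\label{prop:sharp}
For $1\le d\le4$ there is a complete local ring $R$ of dimension $d$, normal if $d\ge2$, with $\cx_F(R)=\max\{d-2,0\}$.
\end{Prop}

\begin{proof}
For $d\ge2$, take $B=k$, $Y=\mathbb P^{d-2}\times\mathbb P^1$ and $\sH=\sO(1,2p)$. Then
\[
(M_e)_m=H^0\big(Y,\sO((d-1)(q-1)+m,\ 2(q-1)+2pm)\big).
\]
This is zero for $m<m_e=1-p^{e-1}$, and $m_i+p^im_{e-i}-m_e=p^i-p^{i-1}>0$. The dimension of $(M_e)_{m_e}$ is at least a positive constant times $q^{d-2}$. So $\cx_F(R)=d-2$ by Lemma~\ref{lma:cone} and Theorem~\ref{thm:bound}.

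For $d=1$, take $R=k[[x,y]]/I$ with $I=(x^2,xy)$. As in \cite{K2}, we have $\sF^e(E)\cong(I^{[q]}:I)/I^{[q]}$, again with product $ab^{p^i}$. Here
\[
I^{[q]}:I=x^{q-1}(x^q,\,y^q,\,x^{q-1}y^{q-1}).
\]
The ideal $(x^q,x^{q-1}y^{q+1})$ contains $I^{[q]}$ and all products from lower positive degrees, but it does not contain $x^{q-1}y^q$. So $c_e(R)\ge1$ for all $e$.
\end{proof}

By a \emph{formal group} we mean a commutative formal Lie group of finite height over $k$, or equivalently a connected $p$-divisible group. After a choice of coordinates, a point $\xi\in\sG(\fm_B)$ of a formal group $\sG$ is a tuple of elements of $\fm_B$. We denote by $\fa_e(\xi)$ the ideal of $B$ generated by the coordinates of $[p^e]\xi$.

\begin{Lma}\label{lma:jacobian}
Every formal group $\sG$ is a closed formal subgroup of the formal group of the Jacobian of a smooth connected projective curve of genus at least two.
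\end{Lma}

\begin{proof}
The product of $\sG$ with its Serre dual has a symmetric Newton polygon. Every symmetric Newton polygon is that of an abelian variety over $k$; this was conjectured by Manin and follows from Honda--Tate theory, see also \cite[Section 5]{Oo}. By the Dieudonn\'e--Manin classification, the product is therefore isogenous to $X[p^\infty]$ for an abelian variety $X$. After dividing $X$ by a finite subgroup scheme, we may assume that $\sG$ is a direct factor of the formal group of $X$. After multiplying $X$ by elliptic curves, we may assume that $n=\dim X\ge2$.

Let $C$ be a smooth complete intersection of $n-1$ very ample divisors on the dual abelian variety $X^t$. The inverse of an ample line bundle on $X^t$ has no cohomology in degrees less than $n$ \cite[Section 16]{Mu}. The Koszul complex then shows that the ideal sheaf of $C$ has vanishing $H^1$. Thus $C$ is connected, and $H^1(X^t,\sO)\to H^1(C,\sO_C)$ is injective. So $C$ has genus at least $n$, and the restriction homomorphism $X=\Pic^0(X^t)\to\Pic^0(C)$ is injective on tangent spaces. It therefore induces a closed immersion of formal groups.
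\end{proof}

\begin{Thm}\label{thm:transfer}
Let $\sG$ be a formal group and $\xi\in\sG(\fm_B)$. There is a complete normal Cohen-Macaulay local domain $R$ of dimension $\dim B+2$, with residue field $k$, such that for all $e\ge0$
\[
\max\{1,\ \beta_2^B(B/\fa_e(\xi))\}\le c_{e+1}(R)\le\beta_2^B(B/\fa_e(\xi))+O(1).
\]
\end{Thm}

\begin{proof}
Let $C$ be a curve as in Lemma~\ref{lma:jacobian}, of genus $g$. The point $\xi$ defines a morphism $\Spec B\to\Pic^0(C)$, and hence a line bundle $\sL$ on $C_B$ that is trivial on the closed fiber. For a proper ideal $\fb$ of $B$, the bundle $\sL^q$ is trivial on $C_{B/\fb}$ if and only if $\fa_e(\xi)\subseteq\fb$. Let $R$ be the completed cone of $\sH=\omega_C^p\otimes\sL$.

If a line bundle on $C_B$ has relative degree greater than $2g-2$, its sections form a free $B$-module that commutes with base change. So $S$ is flat over $B$, and its closed fiber is the two-dimensional normal ring $\oplus_{m\ge0}H^0(C,\omega_C^{pm})$. Hence $R$ is Cohen-Macaulay.

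We have
\[
(M_{e+1})_{q+j}=H^0(C_B,\omega_C^{1+pj}\otimes\sL^{q+j}),
\]
which vanishes for $j<0$. Thus Lemma~\ref{lma:cone} applies with $m_e=p^{e-1}$. The submodule $(M_{e+1})_{>q}$ reduces modulo $\fm_B$ to $\oplus_{j\ge1}H^0(C,\omega_C^{1+pj})$, so its number of generators does not depend on $e$. Writing $Z=H^0(C_B,\omega_C\otimes\sL^q)$, we get
\[
\mu_B(Z)\le c_{e+1}(R)\le\mu_B(Z)+O(1).
\]

It remains to compute $Z$. Since $h^0(\sO_C)=1$ and $h^1(\sO_C)=g$, the cohomology of $\sL^{-q}$ is computed, after any base change, by a complex $B\to B^g$ with entries $b_1,\dots,b_g\in\fm_B$. The bundle $\sL^{-q}$ is trivial on $C_{B/\fb}$ exactly when the nonzero sections on the closed fiber lift to $C_{B/\fb}$, that is, when all $b_i$ lie in $\fb$. Hence $(b_1,\dots,b_g)=\fa_e(\xi)$. By duality on $C_B$, the module $Z$ is the kernel of the transposed map $B^g\to B$. So $Z$ is the direct sum of the minimal second syzygy of $B/\fa_e(\xi)$ and a free module of rank at most $g$. It is nonzero because $g\ge2$.
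\end{proof}

Formal groups of different slopes allow us to raise different elements of $B$ to different powers of $p$.

\begin{Lma}\label{lma:slope}
Let $1\le c\le h$ be coprime integers. There are a formal group $\sG$ and integers $n(e)$, $e\ge0$, with the following properties.
\begin{enumerate}
\item The sequence $n(e)-e$ is nondecreasing, and $n(ci)=hi$ for all $i\ge0$. In particular, $n(e)=he/c+O(1)$.
\item For each $t\in\fm_B$ there is $\xi(t)\in\sG(\fm_B)$ such that $\fa_e(\xi(t))=(t^{p^{n(e)}})$ for all $e$.
\end{enumerate}
\end{Lma}

\begin{proof}
Let $G$ be Manin's formal group $G_{c,h-c}$ over $\mathbb F_p$, whose Dieudonn\'e module is defined by $F^{h-c}=V^c$, see \cite{Ma}. It has dimension $c$ and height $h$, and it satisfies $p^c=F^h$. In coordinates $X=(X_1,\dots,X_c)$ over $\mathbb F_p$ this reads $[p^c](X)=X^{p^h}$, with powers taken coordinatewise.

Write $[p^e](X)=\psi_e(X^{p^{n(e)}})$ with $n(e)$ maximal. Then $\psi_e$ is an endomorphism of $G$. An endomorphism with zero linear part is a power series in $X^p$. So $\psi_e$ has nonzero linear part, and the same fact applied to $[p]$ gives $n(e+1)\ge n(e)+1$. This proves (1).

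For (2), let $\sG=G_k^{\,c}$, and let $\xi(t)$ be the point whose $i$th component has $t$ in position $i$ and zeros elsewhere. The coordinates of $[p^e]\xi(t)$ are power series in $t^{p^{n(e)}}$ without constant term, and at least one of them has a nonzero linear term.
\end{proof}

\section{Examples of prescribed complexity}

Let $U=k[[s_1,s_2,t_1,t_2]]/(s_1t_2-s_2t_1)$. This is a three-dimensional normal Gorenstein domain.

\begin{Lma}\label{lma:quadric}
For $n\ge1$, the module of syzygies of $s_1^n,s_2^n$ over $U$ has $n+1$ minimal generators.
\end{Lma}

\begin{proof}
The ring $U$ is the completion of $U_0=k[s_1,s_2,s_1z,s_2z]$. The syzygies over $U_0$ are the pairs $(s_2^n\zeta,-s_1^n\zeta)$, where $\zeta$ lies in the span of the monomials $s_1^as_2^bz^m$ with $a,b\ge0$ and $0\le m\le a+b+n$. This span is minimally generated by $1,z,\dots,z^n$.
\end{proof}

\begin{Thm}\label{thm:five}
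For every $d\ge5$ and every rational number $\alpha\ge1$, there is a complete normal Cohen-Macaulay local domain $R$ of dimension $d$, with residue field $k$, such that $\cx_F(R)=\alpha$.
\end{Thm}

\begin{proof}
Write $\alpha=h/c$ in lowest terms, and let $B$ be a power series ring in $d-5$ variables over $U$. With the notation of Lemma~\ref{lma:slope}, apply Theorem~\ref{thm:transfer} to the point $(\xi(s_1),\xi(s_2))$ of $\sG^2$. By Lemma~\ref{lma:quadric}, we obtain $c_{e+1}(R)=p^{n(e)}+O(1)$.
\end{proof}

To reach all real numbers, we construct ideals whose Betti numbers record how well a $p$-adic integer is approximated by natural numbers.

\begin{Prop}\label{prop:liouville}
Let $B=k[[s_1,s_2,t_1,t_2,x,y,v,w,\varepsilon]]$, and let $u\in\mathbb Z_p$ not be a nonnegative integer. There is a proper ideal $J$ of $B$ such that, for $n\ge1$,
\[
\beta_2^B\big(B/(J+(x^n,y^n))\big)=\sum_{m=0}^n|u-m|_p^{-1}+O(n).
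\]
\end{Prop}

\begin{proof}
We first construct a module whose Koszul homology has this many generators. Put $a_0=1$, $a_1=1+s_1$ and $a_2=1+s_2$. These units of $U$ can be raised to $p$-adic powers. If $u-m=p^l\lambda$ with $\lambda\in\mathbb Z_p^\times$, then
\begin{equation}\label{eq:unit}
a_i^{u-m}-1=(1+s_i^{p^l})^\lambda-1=(\text{unit})\cdot s_i^{p^l}\qquad(i=1,2).
\end{equation}

Let $\Lambda=U[x,y,v,w]$, with its standard grading over $U$. Consider
\[
V=U[x,y,z]^{\oplus3},\qquad V'=U[x,z]\oplus U[y,z],
\]
graded by $\deg x=\deg y=1$ and $\deg z=0$. We make them graded $\Lambda$-modules as follows. On the $i$th summand of $V$, for $i=0,1,2$, the variables $(x,y,v,w)$ act as $(x,y,xz,a_iyz)$. On the two summands of $V'$ they act as $(x,0,xz,0)$ and $(0,y,0,yz)$. Then the map
\[
\theta\colon V\to V',\qquad
\theta(f_0,f_1,f_2)=\Big(\sum_if_i(x,0,z),\ \sum_ia_i^uf_i(0,y,z/a_i)\Big),
\]
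is $\Lambda$-linear and graded.

For $n\ge0$, let $V(n)\subset V$ and $V'(n)\subset V'$ be the $U$-spans of the monomials whose exponent of $z$ is at most their degree plus $n$. They are $\Lambda$-submodules, and $\theta(V(n))\subseteq V'(n)$. The module $V(n)$ has $3(n+1)$ generators, namely $1,z,\dots,z^n$ in each summand. Put $N(n)=V(n)\cap\ker\theta$ and $N=N(0)$.

A Koszul $1$-cycle of $x^n,y^n$ on $N$ has the form $(y^n\zeta,-x^n\zeta)$ for a unique $\zeta\in V$. The elements $x^n\zeta$ and $y^n\zeta$ lie in $V(0)$ exactly when $\zeta\in V(n)$. They lie in $\ker\theta$ exactly when $\zeta$ does, since no nonzero element of $V'$ is killed by both $x^n$ and $y^n$. Therefore
\begin{equation}\label{eq:koszul}
H_1(x^n,y^n;N)\cong N(n)/N.
\end{equation}

The part of $N(n)$ of degree zero is
\[
N(n)_0=\bigoplus_{m=0}^n\Big\{(b_0,b_1,b_2)\in U^3:\ \sum_ib_i=0,\ \sum_ia_i^{u-m}b_i=0\Big\}\,z^m.
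\]
After eliminating $b_0$, the $m$th summand becomes the module of syzygies of $a_1^{u-m}-1$ and $a_2^{u-m}-1$. By \eqref{eq:unit} and Lemma~\ref{lma:quadric}, it has $|u-m|_p^{-1}+1$ minimal generators.

In positive degrees there is an exact sequence
\[
0\to N(n)_+\to V(n)_+\xrightarrow{\ \theta\ }V'(n)_+\to0.
\]
Indeed, for $j\ge1$ we have $\theta(x^jz^m,0,0)=(x^jz^m,0)$ and $\theta(y^jz^m,0,0)=(0,y^jz^m)$. The module $V(n)_+=\Lambda_+V(n)$ has $O(n)$ generators. Multiplication by $x^n$ and $y^n$ on the two summands gives
\[
V'(n)_+\cong(x,v)^{n+1}\big(\Lambda/(y,w)\big)\oplus(y,w)^{n+1}\big(\Lambda/(x,v)\big).
\]
Each of these summands has a presentation over $\Lambda$ with $n+2$ generators and $(n+1)+2(n+2)$ relations. It follows that $\mu(N(n)_+)=O(n)$. Since $N(n)/N(n)_+=N(n)_0$ and $N$ is a fixed finitely generated module, \eqref{eq:koszul} yields
\begin{equation}\label{eq:count}
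\mu\big(H_1(x^n,y^n;N)\big)=\sum_{m=0}^n|u-m|_p^{-1}+O(n).
\end{equation}
The same holds for $\widehat N=N\otimes_\Lambda U[[x,y,v,w]]$, by flatness.

Next we replace $\widehat N$ by a cyclic module. Let $\fp=(s_1t_2-s_2t_1,\varepsilon)\subset B$, so that $B/\fp=U[[x,y,v,w]]$. The module $\fp^r/\fp^{r+1}$ is free of rank $r+1$ over $B/\fp$. For large $r$ we can thus choose an ideal $J$ with
\[
\fp^{r+1}\subseteq J\subseteq\fp^r\qquad\text{and}\qquad\fp^r/J\cong\widehat N.
\]
The sequence $x^n,y^n$ is regular on $B/\fp^r$, which is filtered by free $B/\fp$-modules. Hence $H_1(x^n,y^n;B/J)\cong H_1(x^n,y^n;\widehat N)$.

Finally, fix generators $h_1,\dots,h_b$ of $J$. Projection to the last two coordinates maps the module of syzygies of $h_1,\dots,h_b,x^n,y^n$ onto $H_1(x^n,y^n;B/J)$. The kernel is generated by the syzygies of $h_1,\dots,h_b$ and the $2b+1$ Koszul relations that involve $x^n$ or $y^n$. So the Betti number in the statement differs from \eqref{eq:count} by a bounded amount.
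\end{proof}

These Betti numbers grow at least linearly. In the next proof we slow them down by a change of slope.

\begin{Thm}\label{thm:all}
Let $k$ be an algebraically closed field of characteristic $p$, let $d\ge11$, and let $\alpha\in[0,\infty]$. There is a complete normal Cohen-Macaulay local domain $R$ of dimension $d$, with residue field $k$, such that $\cx_F(R)=\alpha$.
\end{Thm}

\begin{proof}
Let $B$ be the ring of Proposition~\ref{prop:liouville} with $d-11$ further power series variables adjoined. For $\alpha=0$, apply Theorem~\ref{thm:transfer} with $\xi=0$.

Suppose $\alpha>0$, and choose an integer $c\ge1$ with $\kappa=c\alpha>1$. Choose positive integers $e_0<e_1<\cdots$ with $e_{i+1}/e_i\to\kappa$, and put $u=\sum_ip^{e_i}\in\mathbb Z_p$. Let $J=(h_1,\dots,h_b)$ be the extension to $B$ of the ideal given by Proposition~\ref{prop:liouville}, and put
\[
I_j=J+(x^{p^j},y^{p^j}).
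\]

Let $e_i<j\le e_{i+1}$. Exactly one integer $0\le m<p^j$ is congruent to $u$ modulo $p^j$, namely $m=p^{e_0}+\dots+p^{e_i}$, and it has $|u-m|_p^{-1}=p^{e_{i+1}}$. For each $l<j$, at most $p^{j-l}$ integers $0\le m<p^j$ have $|u-m|_p^{-1}=p^l$. Also, $|u-p^j|_p^{-1}=p^{e_0}$. So Proposition~\ref{prop:liouville} gives
\[
\beta_2(B/I_j)=p^{e_{i+1}}+O(jp^j)\qquad\text{for }e_i<j\le e_{i+1}.
\]
Since $e_{i+1}/(e_i+1)\to\kappa>1$, it follows that
\begin{equation}\label{eq:kappa}
\limsup_{j\to\infty}\frac{\log_p\beta_2(B/I_j)}{j}=\kappa.
\end{equation}

Now apply Lemma~\ref{lma:slope} with $h=c+1$, and put $j(e)=n(e)-e$. This sequence is nondecreasing and satisfies $j(ci)=i$. So it takes every nonnegative integer value, and $j(e)=e/c+O(1)$. Consider the point
\[
\xi=(h_1,\dots,h_b,\ \xi(x),\ \xi(y))\in\big(\widehat{\mathbb G}_m^{\,b}\times\sG^2\big)(\fm_B).
\]
On $\widehat{\mathbb G}_m$ we have $[q](X)=X^q$, and hence
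\[
\fa_e(\xi)=J^{[q]}+(x^{p^{n(e)}},y^{p^{n(e)}})=(I_{j(e)})^{[q]}.
\]
The Frobenius map of the regular ring $B$ is flat, so $B/\fa_e(\xi)$ and $B/I_{j(e)}$ have the same Betti numbers. The ring $R$ given by Theorem~\ref{thm:transfer} has dimension $d$ and satisfies
\[
c_{e+1}(R)=\beta_2(B/I_{j(e)})+O(1).
\]
By \eqref{eq:kappa}, we get $\cx_F(R)=\kappa/c=\alpha$.
\end{proof}

Regular rings have Frobenius complexity $-\infty$. So, for every $p$ and every $d\ge11$, the set of values in dimension $d$ is exactly $\{-\infty\}\cup[0,\infty]$. The endpoint $\alpha=\infty$ gives a negative answer to \cite[Question 4.11]{EY1}. The finite values have the following consequence.

\begin{Cor}\label{cor:series}
In every prime characteristic there is a complete normal Cohen-Macaulay local domain $R$ with $\cx_F(R)<\infty$ for which $\sum_ec_e(R)T^e$ is transcendental over $\mathbb Q(T)$.
\end{Cor}

\begin{proof}
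Apply Theorem~\ref{thm:all} to a real number $\alpha>0$ such that $p^\alpha$ is transcendental. The series has radius of convergence $p^{-\alpha}$. A series that is algebraic over $\mathbb Q(T)$ has its singularities at algebraic numbers, so its radius of convergence is algebraic or infinite.
\end{proof}

Our results give the full set of values in dimensions one and two, where it is $\{-\infty,0\}$, and in dimensions at least eleven. In the remaining positive dimensions they determine its supremum, but not the set itself.

\begin{Q}
Which numbers occur as Frobenius complexities in dimension $d$, for $3\le d\le10$? Is $\cx_F(R)$ finite for every local ring of dimension five?
\end{Q}

\end{document}
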